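\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Vortex bifurcations at arbitrary amplitude]{\textbf{Bifurcations from vortices of arbitrary charge and amplitude in a rotating harmonic trap}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetry breaking of the radial vortex of charge $m$ in the two-dimensional Gross--Pitaevskii equation with a harmonic trap, using the rotation frequency as the bifurcation parameter. For every charge and every amplitude we obtain infinitely many global bifurcations: one with $k$-fold symmetry for $k=1$ and for each $k\geq 2m-1$. For each such $k$, the bifurcation is an analytic pitchfork outside a discrete set of amplitudes. The new solutions include displaced vortices, vortex pairs, and vortex polygons that enter from infinity. The proof also shows that the vortex of charge one is spectrally stable at every amplitude. For small amplitudes, Garc\'{\i}a-Azpeitia and Pelinovsky found $1+m(m-1)/2$ bifurcations and described them under a non-resonance hypothesis. We prove this hypothesis for all $m$, compute the exact Morse index at zero rotation, and find $m-3$ further bifurcations near zero rotation when $m\geq5$.

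\noindent\textbf{Keywords:} Gross--Pitaevskii equation, vortex polygons, global bifurcation, Morse index, non-resonance.
\end{abstract}

\maketitle

\section{Introduction}

Radial vortices are the simplest states of a rotating Bose--Einstein condensate that carry angular momentum. Variational methods show that a central vortex of charge one appears in the ground state above a critical frequency \cite{IM}, and that the ground state loses its rotational symmetry when the interaction is strong \cite{Se}. They do not say which non-radial states are connected to a given radial vortex. We study this question by bifurcation methods.

In a frame that rotates with frequency $\Omega$, the stationary states with chemical potential $\mu$ solve the Gross--Pitaevskii (GP) equation
\begin{equation}\label{GP}
\mu U=-\Delta U+r^2U+|U|^2U+i\Omega\partial_\theta U\quad\text{in }\mathbb R^2,
\end{equation}
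where $(r,\theta)$ are polar coordinates. The trap confines the condensate for $|\Omega|<2$. Fix $m\in\mathbb N$ and put
\[
\omega:=\mu+m\Omega,\qquad \delta:=\omega-2(m+1).
\]
For every $\delta>0$, equation (\ref{GP}) has a unique solution $U_0=\psi(r)e^{im\theta}$ with $\psi>0$, and it depends on $\omega$ only. These solutions form the \emph{primary branch}. The limit $\delta\to0$ is the small-amplitude limit, and $\delta\to\infty$ is the Thomas--Fermi limit. We keep $\omega$ fixed and vary $\Omega$.

Branches that start from the zero solution were constructed by Kapitula, Kevrekidis and Carretero-Gonz\'alez \cite{KKC} and by Contreras and Garc\'{\i}a-Azpeitia \cite{CG}. Pelinovsky and Kevrekidis \cite{PK} related the bifurcation of a displaced vortex of charge one to an eigenvalue of negative Krein signature. Germain, Hani and Thomann \cite{GHT} and G\'erard, Germain and Thomann \cite{GGT} studied the resonant and lowest Landau level equations that arise as $\delta\to0$; for the latter equation, \cite{GGT} constructs stationary waves with infinitely many zeros by bifurcation from Hermite functions. At large amplitude, Koll\'ar and Pego \cite{KP} computed the spectrum of the vortices with $m\leq3$ numerically, and configurations of one and two vortices were studied in \cite{KeP} numerically and through a reduced model.

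The closest result to ours is Theorem 1 of Garc\'{\i}a-Azpeitia and Pelinovsky \cite{GP}. For small $\delta$, it gives $1+m(m-1)/2$ global bifurcations from $U_0$. The local description of the new branches assumes non-resonance. For the last of these bifurcations the assumption is checked numerically for $m\leq100$, and the Morse index past it is given for $m\leq16$. Whether the other points can be resonant, and whether more bifurcations occur near $\Omega=0$, is left open for $m\geq4$.

Our first theorem has no restriction on the amplitude and gives infinitely many bifurcations. Our second theorem settles the questions just listed for all $m$.

To state them, we recall that the Hessian operator at $U_0$ splits into a radial part and blocks $H_k(\Omega)$, $k\geq1$, each of which occurs twice. The block $H_k$ couples the modes $e^{i(m\pm k)\theta}$, see (\ref{Hk}). Let $X=\{U\in H^2(\mathbb R^2):r^2U\in L^2\}$ and let
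\[
X_k=\Big\{U\in X:\ U=\sum_{\ell\in\mathbb Z}u_\ell(r)e^{i(m+\ell k)\theta},\ u_\ell\text{ real}\Big\}
\]
be the subspace with $k$-fold dihedral symmetry. As in \cite[Definition 2]{GP}, a frequency at which $H_k$ has a one-dimensional kernel is \emph{non-resonant} if $H_{2k},H_{3k},\dots$ are invertible there. The charge of a zero of $U$ is its local degree.

\begin{theorem}\label{main}
Fix $m\in\mathbb N$ and let $\mathcal K=\{1\}\cup\{k\in\mathbb N:k\geq2m-1\}$. The following statements hold for every $\omega>2(m+1)$ and every $k\in\mathcal K$.
\begin{itemize}
\item[(i)] The block $H_1(0)$ has a negative eigenvalue, but $H_k(\Omega)$ is positive definite for some $\Omega\in(0,2)$. Spectral instability of $U_0$ can only come from the blocks $H_2,\dots,H_{2m-2}$. In particular, the vortex of charge one is spectrally stable.

\item[(ii)] The lowest eigenvalue of $H_k(\Omega)$ is simple and crosses zero transversally at a point $\Omega_k(\omega)\in(0,2)$, which is real analytic in $\omega$. Moreover, $\Omega_k=2-\delta/k+o(1/k)$ as $k\to\infty$.

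\item[(iii)] A global bifurcation occurs at $\Omega_k$. That is, in the closure of the set of solutions $(U,\Omega)\in X_k\times(0,2)$ with $U\neq U_0$, the component of $(U_0,\Omega_k)$ either contains a point $(U_0,\Omega')$ with $\Omega'\ne\Omega_k$, or contains points with $\Omega$ arbitrarily close to $0$ or to $2$.

\item[(iv)] For fixed $k$, the point $\Omega_k$ is non-resonant for all $\omega$ outside a discrete subset of $(2m+2,\infty)$. For fixed $\omega$, it is non-resonant for all large $k$. Near a non-resonant point, the bifurcating solutions in $X_k$ form one analytic curve $(U_b,\Omega(b))$ with $\Omega(-b)=\Omega(b)$.

\item[(v)] At a non-resonant point and for small $b\ne0$, the solution $U_b$ has the following vortices.
\begin{itemize}
\item[(a)] If $k=1$, it has a cluster of total charge $m$ within distance $\mathcal O(b)$ of the origin. For $m=1$ this is one vortex displaced from the origin. For $m=2$ and $\omega$ outside a discrete set, it is a pair of vortices of charge one.
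\item[(b)] If $k=2m-1\geq3$, it has a regular $k$-gon of vortices of charge one, of radius comparable to $|b|$, around a central vortex of charge $1-m$.
\item[(c)] If $k\Omega_k>4$, which holds for $k\geq\max\{2m,2+\delta/2\}$, it has clusters of positive total charge at the vertices of a regular $k$-gon of radius comparable to $|b|^{-2/(k\Omega_k)}$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{theorem}\label{small}
Fix $m\in\mathbb N$ and $\Omega_*\in(2-\frac4{m+1},2)$. Put $S(m)=0$ for $m\leq4$ and $S(m)=m-3$ for $m\geq5$. The following statements hold for all sufficiently small $\delta>0$.
\begin{itemize}
\item[(i)] At $\Omega=0$, the Hessian has a simple zero eigenvalue and exactly $m(m+1)+2S(m)$ negative eigenvalues.
\item[(ii)] As $\Omega$ increases in $[0,\Omega_*]$, the eigenvalues of the blocks $H_k$ cross zero exactly $\frac12m(m-1)+S(m)$ times, always from below. Every crossing is non-resonant and produces an analytic pitchfork that continues globally.
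\item[(iii)] The point $\Omega_1=2-\delta/(m+1)+o(\delta)$ is non-resonant. Just above it, the Hessian has $2(m-1)+2T(m)$ negative eigenvalues. Here $T(m)$ is the number of $k\in[2,m]$ for which the explicit matrix (\ref{red}) with $s=1/(m+1)$ has positive determinant.
\end{itemize}
\end{theorem}

\begin{remark}
The point $\Omega_1$ continues the last bifurcation point of \cite{GP} to all amplitudes. For small $\delta$, each of the other points $\Omega_k$ lies above it, outside the interval covered by \cite[Theorem 1]{GP}. The global alternative of \cite{GP} also allows a branch to become unbounded at some $\Omega<2$. We exclude this.
\end{remark}

\begin{remark}
It was known that unstable modes must have $k\leq 2m-1$, see \cite{GR,KP}. The stability of the vortex of charge one beyond small amplitudes was observed there numerically.
\end{remark}

\begin{remark}
We do not determine the direction of the pitchforks or which global alternative occurs. The modes $2\leq k\leq2m-2$ are treated only for small $\delta$.
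\end{remark}

Theorem \ref{main} rests on a Perron--Frobenius property of the blocks. For Ginzburg--Landau vortices, it is a known device to identify the translation mode as a ground state and to compare the higher blocks with it \cite{Mi,OS,GS,DLMWY}. In the trap we use instead the center-of-mass oscillation, or Kohn mode \cite{Ko}, which is a zero mode at $\Omega=2$. The main new estimate is Proposition \ref{neg}: for all $k\geq m+1$ and all amplitudes, $H_k(2)$ has a negative eigenvalue. Its test functions are the multipoles familiar from sum rules \cite{ZS}, and its proof uses weighted Pohozaev identities. Resonances are excluded for small $\delta$ by combining real estimates with the $2$-adic valuation of certain rational integrals. Analyticity then carries the conclusion to large $\delta$. The reduction to the spaces $X_k$ follows \cite{GP}.

Section 2 introduces these integrals, the primary branch, and the blocks. Section 3 finds the points $\Omega_k$, and Section 4 deals with resonances. The secondary branches are constructed in Section 5, and their vortices are located in Section 6.

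\section{Preliminaries}

Inner products and norms of radial profiles are taken in $L^2(\mathbb R^+,r\,dr)$, and $\Delta_j=\partial_r^2+r^{-1}\partial_r-j^2r^{-2}$. We write $\ord x$ for the exponent of $2$ in a rational number $x$, and use the standard facts
\begin{equation}\label{ord}
\ord n!=\lfloor n/2\rfloor+\ord\lfloor n/2\rfloor!,\qquad 2^{\ord n!}\geq\frac{2^n}{n+1},\qquad \ord\binom nj\leq\max_{n-j<i\leq n}\ord i ,
\end{equation}
the last one for $1\le j\le n$. The numbers $c_n=4^{-n}\binom{2n}n$ satisfy $c_{n-1}/c_n=1+1/(2n-1)$. Hence $c_n$ is decreasing and log-convex, and $\sqrt n\,c_n$ is increasing.

\subsection{Overlaps of Hermite--Gauss functions}

The operator $L=-\Delta+r^2$ with domain $X$ has the eigenfunctions $e_{p,q}(r)e^{i(p-q)\theta}$ and the eigenvalues $2(p+q+1)$, where $p,q\geq0$ and $\|e_{p,q}\|=1$. We write $e_p=e_{p,0}=\sqrt{2/p!}\,r^pe^{-r^2/2}$ and
\[
I(m,p,q)=\int_0^\infty e_m^2e_{p,q}^2\,r\,dr .
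\]
Mehler's formula gives $\sum e_{p,q}^2y^pz^q=\frac2{1-yz}\exp\big(-r^2\frac{(1-y)(1-z)}{1-yz}\big)$, and therefore
\begin{equation}\label{gf}
\sum_{m,p,q} I(m,p,q)x^my^pz^q=\frac{2}{2-x-y-z+xyz}.
\end{equation}
Up to scaling, this is the generating function of the Laguerre integrals of Askey and Gasper \cite{AG}. Expanding it, we get
\begin{equation}\label{alt}
I(m,p,q)=\sum_{j=0}^{\min(m,p,q)}\frac{(-1)^j\,(m+p+q-2j)!}{2^{m+p+q-2j}\,j!\,(m-j)!\,(p-j)!\,(q-j)!}.
\end{equation}
In particular $I(m,m,0)=c_m$. For $0\leq q\leq t\leq m$ we set $J(t,q)=I(m,m-t,q)/c_m>0$.

\begin{lemma}\label{overlap}
Let $p=m-t$, $d=t-q$ and $k=t+q$. Then
\begin{equation}\label{Jord}
\ord J(t,q)\geq\ord d!
\end{equation}
and
\begin{equation}\label{Jbound}
2^{-k}\binom kq\frac{c_p}{c_m}\leq J(t,q)\leq\frac{c_p}{c_m}\left[c_q+\frac{(1-c_q)\,d(d+1)}{q(4p-2)}\right],
\end{equation}
where the upper bound requires $p,q\geq1$. If $d=0$, then $J(q,q)=c_qc_{m-q}/c_m$.
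\end{lemma}

\begin{proof}
After division by $c_m$, the $j$-th term of (\ref{alt}) is
\[
\pm2^{d+2j}\binom mj\frac{(2m-d-2j)!}{(p-j)!(q-j)!}\,\frac{m!}{(2m)!}.
\]
Let $f=\lfloor d/2\rfloor$ and $s=m-\lceil d/2\rceil-j=(p-j)+(q-j)+(f+j)$. By (\ref{ord}), the valuation of this term is at least
\[
f+j+\ord\frac{s!}{(p-j)!(q-j)!}\geq f+\ord f!=\ord d!.
\]
This proves (\ref{Jord}).

The coefficient of $z^q$ in (\ref{gf}) is $2(1-xy)^q(2-x-y)^{-q-1}$. We collect the terms $x^{p+t}y^p$ and apply Euler's transformation:
\begin{align*}
\sum_{p\geq0}I(p+t,p,q)\zeta^p&=2^{-k}\binom kq(1-\zeta)^q\,{}_2F_1\big(\tfrac{k+1}2,\tfrac{k+2}2;t+1;\zeta\big)\\
&=2^{-k}\binom kq(1-\zeta)^{-1/2}\,{}_2F_1\big(\tfrac d2,\tfrac{d+1}2;t+1;\zeta\big).
\end{align*}
Thus
\begin{equation}\label{pos}
I(m,p,q)=\sum_{i=0}^pw_ic_{p-i},\qquad w_i=2^{-k}\binom kq\frac{(d)_{2i}}{4^i\,i!\,(t+1)_i}\geq0,
\end{equation}
where $(\cdot)_i$ is the rising factorial. The term $i=0$ gives the lower bound, and it is the only term if $d=0$. Gauss's summation formula gives $\sum_{i\geq0}w_i=c_q$ and, for $q\geq1$, $\sum_{i\geq0}iw_i=c_q\,d(d+1)/(4q-2)$. By convexity, $c_{p-i}\leq c_p+(1-c_p)i/p$. We insert this in (\ref{pos}) and exchange $p$ and $q$, using $I(m,p,q)=I(m,q,p)$. This gives the upper bound.
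\end{proof}

\subsection{The primary branch}

Put $A_j=-\Delta_j+r^2+\psi^2-\omega$. The equation for the profile is $A_m\psi=0$. We use the following known facts, see \cite[Section 2]{Se} and \cite[Section 3]{KP}.

For every $\delta>0$, a positive solution is obtained by minimization, and it is unique because the energy is strictly convex in $\psi^2$. The function $U_0$ is in the Schwartz class, and $\psi/r^m$ has a positive limit at $r=0$. There is $r_*>0$ such that $\psi$ increases on $(0,r_*)$ and decreases on $(r_*,\infty)$ \cite[Proposition 1]{KP}.

Since $\psi>0$, we have $A_m\geq0$, and hence $A_j\geq0$ for $|j|\geq m$. The operator $A_m+2\psi^2$ is positive definite, so $U_0\in X$ is analytic in $\omega$. As $\delta\to0$, the branch bifurcates from $e_m$ (see \cite{CG,GP}), with
\begin{equation}\label{exp}
\psi=(\delta/c_m)^{1/2}\big(e_m+\mathcal O(\delta)\big).
\end{equation}
By the maximum principle, $\psi\leq C\|\psi\|_\infty e^{-r^2/4}$ uniformly for bounded $\omega$.

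\begin{lemma}\label{profile}
For all $r>0$ we have $-r\psi<\psi'<m\psi/r$.
\end{lemma}

\begin{proof}
The equation at the maximum gives $r_*^2+\psi(r_*)^2<\omega$. Hence
\[
\big(r^{2m+1}(\psi/r^m)'\big)'=r^{m+1}\psi\,(r^2+\psi^2-\omega)<0\quad\text{on }(0,r_*].
\]
This proves the upper bound on $(0,r_*]$, and it is obvious for $r>r_*$. The function $y=re^{-r^2/2}(\psi'+r\psi)$ is positive on $(0,r_*]$, tends to zero at infinity, and satisfies
\[
y'=re^{-r^2/2}\psi\,(m^2r^{-2}+\psi^2+2-\omega).
\]
On $[r_*,\infty)$ the last factor decreases to a negative limit. So $y$ may first increase there, and then it decreases strictly to zero. Thus $y>0$.
\end{proof}

\subsection{Blocks of the Hessian operator}

On perturbations $\overline W(r)e^{i(m-k)\theta}-V(r)e^{i(m+k)\theta}$ with $k\geq1$, the linearization of (\ref{GP}) at $U_0$ acts on $(V,W)$ as
\begin{equation}\label{Hk}
H_k(\Omega)=\begin{pmatrix}A_{m+k}+\psi^2&-\psi^2\\-\psi^2&A_{m-k}+\psi^2\end{pmatrix}-k\Omega R,\qquad R=\diag(1,-1).
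\end{equation}
Up to the sign of $V$, this is the block $H_{m+k}$ of \cite{GP}. It acts separately on real and imaginary parts, so its eigenvalues are counted twice in the Hessian. On the mode $e^{im\theta}$ the Hessian is $(A_m+2\psi^2)\oplus A_m\geq0$, with kernel spanned by $iU_0$. For real $(V,W)$, the quadratic form of $H_k(\Omega)$ is
\begin{equation}\label{form}
\langle(A_{m+k}-k\Omega)V,V\rangle+\langle(A_{m-k}+k\Omega)W,W\rangle+\|\psi(V-W)\|^2 .
\end{equation}
Since $A_{m+k}>2k-\delta$, we have
\begin{equation}\label{high}
H_k(\Omega)>0\qquad\text{if }k\geq2m\text{ and }0\leq\Omega\leq2-\delta/k .
\end{equation}
Each block has compact resolvent. Let $\nu_k(\Omega)$ be its lowest eigenvalue.

\begin{lemma}\label{PF}
The eigenvalue $\nu_k$ is simple and has an eigenvector with $V,W>0$. No other eigenvalue has such an eigenvector. The function $\nu_k$ is analytic in $(\omega,\Omega)$ and concave in $\Omega$, and $\partial_\Omega\nu_k=k(\|W\|^2-\|V\|^2)$ for the normalized eigenvector.
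\end{lemma}

\begin{proof}
Replacing $(V,W)$ by $(|V|,|W|)$ does not increase (\ref{form}). So if $(V,W)$ is an eigenvector for $\nu_k$, then so is $(|V|,|W|)$, and $VW\geq0$. By the equations, neither component vanishes identically. By the strong maximum principle, neither has a zero in $(0,\infty)$. Two vectors with positive components cannot be orthogonal, which proves the first two claims. Analyticity and the derivative follow from perturbation theory \cite{Ka}. Finally, $\nu_k$ is an infimum of affine functions of $\Omega$.
\end{proof}

\section{Secondary bifurcations at arbitrary amplitude}

\subsection{Zero eigenvalue of $H_1(\Omega)$}

\begin{proposition}\label{one}
For every $\delta>0$ we have $\nu_1(0)<0$, $\nu_1(2)=0$ and $\nu_1'(2)<0$. Consequently, $\nu_1$ has exactly one zero $\Omega_1$ in $(0,2)$, it is positive on $(\Omega_1,2)$, and $\nu_1'(\Omega_1)>0$.
\end{proposition}

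\begin{proof}
Let $\mathbf T=(m\psi/r-\psi',\,m\psi/r+\psi')$ and $\mathbf B=(r\psi,r\psi)$. The vector $\mathbf T$ represents $2\partial_xU_0$. We differentiate $(L-\omega)U_0+|U_0|^2U_0=0$ in $x$, and we note that $A_{m\pm1}(r\psi)=-2\psi'\pm2m\psi/r$. This gives
\begin{equation}\label{kohn}
H_1(0)\mathbf T=2R\mathbf B,\qquad H_1(0)\mathbf B=2R\mathbf T .
\end{equation}
So $(P,Q)=\mathbf T+\mathbf B$ lies in the kernel of $H_1(2)$. Both components are positive by Lemma \ref{profile}, so $\nu_1(2)=0$ by Lemma \ref{PF}. Moreover, $\nu_1'(2)<0$ because
\[
\|Q\|^2-\|P\|^2=4\int_0^\infty(m+r^2)\psi\psi'\,dr=-4\|\psi\|^2 .
\]

Suppose that $\nu_1(0)=0$, with eigenvector $V,W>0$. Subtracting the two equations gives
\[
(A_{m+1}+2\psi^2)(V-W)=-4mr^{-2}W<0 .
\]
Testing with $(V-W)_+$ shows that $V\leq W$, and clearly $V\not\equiv W$. But $(V,W)$ is orthogonal to $R\mathbf B$ by (\ref{kohn}), that is, $\langle r\psi,V-W\rangle=0$. This is a contradiction. So $\nu_1(0)$ never vanishes. It is continuous in $\delta$ and tends to $-2$ as $\delta\to0$, hence it is always negative. The last claim follows by concavity.
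\end{proof}

\subsection{Negative eigenvalues of $H_k(2)$}

For $j\geq0$, define
\[
M_j=\|r^j\psi\|^2,\qquad N_j=\|r^j\psi^2\|^2,\qquad T_j=\|r^j\psi'\|^2,
\]
and let $M_{-1}=\|\psi/r\|^2$. We multiply the equation $(r\psi')'=r(m^2r^{-2}+r^2+\psi^2-\omega)\psi$ by $r^{2j}\psi$ and by $r^{2j+1}\psi'$ and integrate:
\begin{align}
\omega M_j&=T_j+(m^2-2j^2)M_{j-1}+M_{j+1}+N_j,\label{P1}\\
(j+1)\omega M_j&=-jT_j+jm^2M_{j-1}+(j+2)M_{j+1}+\tfrac{j+1}2N_j.\label{P2}
\end{align}
Expanding $\|r^j(\psi'-m\psi/r+\kappa r\psi)\|^2\geq0$ gives, for every real $\kappa$,
\begin{equation}\label{P3}
T_j\geq2\kappa(m+j+1)M_j-\kappa^2M_{j+1}-m(m+2j)M_{j-1}.
\end{equation}
For $j\geq1$, put $\kappa_j=(m+j)M_{j-1}/M_j$. These ratios are continuous in $\delta$ and tend to $1$ as $\delta\to0$.

\begin{lemma}\label{moment}
Let $k\geq m+1$, $\kappa=\kappa_k$ and $\Gamma=m+2k+1$. Then $\kappa<1$ and
\begin{equation}\label{om}
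\omega\leq\Gamma\,\frac{1-\kappa^2}{\kappa}+2(m+1)\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Choose $j\in\{1,\dots,k\}$ for which $\bar\kappa:=\kappa_j$ is largest, and let $i=j-1$. We eliminate $N_i$ from (\ref{P1}) and (\ref{P2}) with index $i$:
\[
j\omega M_i=-(3i+1)T_i+\big[(i-1)m^2+2i^2j\big]M_{i-1}+(j+2)M_j .
\]
We have $M_j=(m+j)M_i/\bar\kappa$, so (\ref{P3}) gives $T_i\geq\bar\kappa(m+j)M_i-m(m+2i)M_{i-1}$. Therefore
\[
j\omega M_i\leq(m+j)\Big[\frac{j+2}{\bar\kappa}-(3i+1)\bar\kappa\Big]M_i+2i(m+i)(2m+j)M_{i-1}.
\]
By the choice of $j$, we have $i(m+i)M_{i-1}\leq i\bar\kappa M_i$; for $i=0$ this is trivial. Hence
\begin{equation}\label{omj}
\omega\leq\Gamma_j\frac{1-\bar\kappa^2}{\bar\kappa}+2(m+1)\bar\kappa,\qquad\Gamma_j=m+j+2+\frac{2m}j .
\end{equation}
Equivalently, $\delta\leq(1-\bar\kappa)\big[\Gamma_j(1+1/\bar\kappa)-2m-2\big]$. So $\bar\kappa\neq1$ for every $\delta>0$. For small $\delta$ the bracket is positive, and then $\bar\kappa<1$. Since $\bar\kappa=\max_{j\le k}\kappa_j$ is continuous in $\delta$, we have $\bar\kappa<1$ for all $\delta$.

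The sequence $\Gamma_j$ is convex, and $\Gamma_1,\Gamma_k\leq\Gamma$ because $k\geq m+1$. So we may replace $\Gamma_j$ by $\Gamma$ in (\ref{omj}). The right side is then decreasing in $\bar\kappa$, since $\Gamma\geq2m+2$. As $\kappa\leq\bar\kappa$, we obtain (\ref{om}).
\end{proof}

\begin{proposition}\label{neg}
For every $\delta>0$ and every $k\geq m+1$, we have $\nu_k(2)<0$.
\end{proposition}

\begin{proof}
Let $\kappa=\kappa_k$, $n=N_k/M_k$ and $x=M_{k+1}/M_k$. From $A_m\psi=0$ we get $\langle A_{m\pm k}r^k\psi,r^k\psi\rangle=2k(k\pm m)M_{k-1}$. So at $\Omega=2$ and $(V,W)=r^k\psi\,(\xi,\eta)$, the form (\ref{form}) equals
\[
M_k\Big[-2k(1-\kappa)\xi^2+2k\Big(1+\frac{k-m}{k+m}\kappa\Big)\eta^2+n(\xi-\eta)^2\Big].
\]
The determinant of this form in $(\xi,\eta)$ is negative if and only if
\begin{equation}\label{goal}
n<\frac{1-\kappa^2}{\kappa}\Big(k+m\frac{1-\kappa}{1+\kappa}\Big).
\end{equation}

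We prove (\ref{goal}) using the three relations with index $k$. Combining (\ref{P1}) with (\ref{P3}), and then with (\ref{P2}), we find
\begin{align*}
n&\leq\omega-(1-\kappa^2)x-2(m+1)\kappa,\\
2(k+1)x&=(2k+1)\omega+2k(k-m)\kappa-\tfrac{3k+1}2n .
\end{align*}
Put $\Lambda=k+3+(3k+1)\kappa^2$. We eliminate $x$ and then use (\ref{om}):
\begin{align*}
\Lambda n&\leq2\omega\big[1+(2k+1)\kappa^2\big]-8(k+1)(m+1)\kappa-4k(k-m)\kappa(1-\kappa^2)\\
&\leq\frac{1-\kappa^2}\kappa\big[2\Gamma(1-\kappa^2)+4k(k+1)\kappa^2\big]\\
&=\frac{1-\kappa^2}\kappa\Big[k\Lambda+\big(2m-(k-2)(k+1)\big)(1-\kappa^2)\Big].
\end{align*}
Since $k\geq2$, we have $(k-2)(k+1)\geq0$ and $\Lambda>4(1+\kappa^2)\geq2(1+\kappa)^2$. So the last bracket is less than $\Lambda\big(k+m\frac{1-\kappa}{1+\kappa}\big)$, which is (\ref{goal}).
\end{proof}

\subsection{Zero eigenvalues of $H_k(\Omega)$ for $k\geq2m-1$}

\begin{proposition}\label{cross}
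Let $k\geq\max\{2,2m-1\}$ and $\delta>0$. Then $\nu_k(2/k)>0$, and $\nu_k$ has exactly one zero $\Omega_k$ in $(2/k,2)$, with $\nu_k'(\Omega_k)<0$. If $k\geq2m$, then
\begin{equation}\label{asym}
2k-\delta<k\Omega_k\leq2k-\delta+2\|\psi e_{m+k}\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The form domain of $H_k$ is contained in that of $H_1$, and on it
\[
H_k(2/k)-H_1(2)=\frac{k-1}{r^2}\diag(k+1+2m,\;k+1-2m).
\]
The first entry is positive and the second is nonnegative. Also $H_1(2)\geq0$ by Proposition \ref{one}. Evaluating on the positive eigenvector of $H_k(2/k)$ gives $\nu_k(2/k)>0$. Our assumption implies $k\geq m+1$, so $\nu_k(2)<0$. The claims on $\Omega_k$ follow by concavity. The lower bound in (\ref{asym}) follows from (\ref{high}). The upper bound follows by testing $H_k(\Omega_k)\geq0$ with $(e_{m+k},0)$.
\end{proof}

\begin{proof}[Proof of items (i) and (ii) of Theorem \ref{main}]
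The functions $\Omega_k(\omega)$ are analytic by the implicit function theorem. The last term in (\ref{asym}) tends to zero as $k\to\infty$, because the mass of $e_{m+k}$ escapes to infinity. It remains to prove the stability claim.

The time-dependent equation, linearized at $U_0$, reads $i\partial_t\mathbf v=RH_k(\Omega)\mathbf v$ in the mode $k$. A change of $\Omega$ shifts the spectrum of $RH_k(\Omega)$ by a real number. For $k\in\mathcal K$ we may therefore assume $H_k\geq0$. If $H_k\mathbf v=zR\mathbf v$ with $z\notin\mathbb R$, then $\langle H_k\mathbf v,\mathbf v\rangle=z\langle R\mathbf v,\mathbf v\rangle$ forces both inner products to vanish. Hence $H_k\mathbf v=0$ and $\mathbf v=0$. The same argument applies to the radial part of the Hessian. The full linearized operator has compact resolvent, so its spectrum consists of the eigenvalues of these modes.
\end{proof}

\section{Absence of resonances}

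\subsection{Bifurcation points near $\Omega=2$}

Put $\Omega=2-\delta s$ with $s$ bounded, and let $\delta\to0$. At $\delta=0$ the block $H_k(2)$ is nonnegative. Its kernel is spanned by $(e_{m+k},0)$ and, if $k\leq m$, by $(0,e_{m-k})$. By (\ref{exp}) and first-order perturbation theory, for $k\leq m$ the two small eigenvalues are, up to $o(\delta)$, those of $\delta$ times
\begin{equation}\label{red}
\begin{pmatrix}2\alpha_k-1+ks&-\gamma_k\\-\gamma_k&2\beta_k-1-ks\end{pmatrix},
\end{equation}
as in \cite[Section 3.3]{GP}. Here $\alpha_k=I(m,m+k,0)/c_m$, $\beta_k=J(k,0)$ and $\gamma_k=\langle e_m^2e_{m+k},e_{m-k}\rangle/c_m$, that is,
\[
\alpha_k=\prod_{i=1}^k\frac{2m+i}{2m+2i},\qquad\beta_k=\prod_{i=0}^{k-1}\frac{2m-2i}{2m-i},\qquad\gamma_k^2=\prod_{i=1}^k\frac{m-i+1}{m+i}.
\]
For $k>m$, the only small eigenvalue is $\delta(2\alpha_k-1+ks)+o(\delta)$. For $k=1$, the matrix (\ref{red}) has positive trace and determinant $s(\frac1{m+1}-s)$. Hence, for $k\in\mathcal K$,
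\begin{equation}\label{sk}
\Omega_k=2-\delta s_k+o(\delta),\qquad s_1=\frac1{m+1},\qquad s_k=\frac{1-2\alpha_k}k\quad(k>m).
\end{equation}

\begin{lemma}\label{res-high}
If $k>m$ and $\ell\geq2$, then $s_{\ell k}\neq s_k$.
\end{lemma}

\begin{proof}
We have $\alpha_k=2^{-k}\binom{2m+k}m/\binom{2m}m$, so equality would mean
\[
\binom{2m+\ell k}m=2^{(\ell-1)k}\Big[\ell\binom{2m+k}m-(\ell-1)2^{k-1}\binom{2m}m\Big].
\]
By (\ref{ord}), a power of $2$ that divides the left side is less than $(\ell+2)k$. If $\ell=2$, the right side is divisible by $2^{k+1}\geq4k$. If $\ell\geq3$, it is divisible by $2^{(\ell-1)k}\geq4(\ell-1)k\geq(\ell+2)k$.
\end{proof}

The point $\Omega_1$ requires one real estimate and one arithmetic argument.

\begin{lemma}\label{abg}
If $2\leq k\leq m$, then $\alpha_k+\beta_k-1<\gamma_k$. In particular, (\ref{red}) has a negative eigenvalue for every $s$.
\end{lemma}

\begin{proof}
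For $k=2$, the left side is $\frac{4m^2-2m-5}{2(m+2)(2m-1)}$. After squaring, the claim becomes $8m^3+52m^2-53m-25>0$, which holds for $m\geq2$.

For $k\geq3$, let $a=\alpha_k/\alpha_{k-1}$, $b=\beta_k/\beta_{k-1}$ and $g=\gamma_k/\gamma_{k-1}$. These numbers lie in $(0,1)$, and $g^2=1-2x$ with $x=\frac{2k-1}{2(m+k)}$. Using $g\geq g^2$, we find
\[
1-x-g=\frac{x^2}{1-x+g}\leq\frac{(2k-1)^2}{2(m+k)(4m-2k+3)}<\frac{(k-1)(3k-1)}{2(m+k)(2m-k+1)}=2-x-a-b,
\]
because $(2k-1)^2\leq2(k-1)(3k-1)$. So $a+b-1<g$. The affine inequality $a\alpha+b\beta-1\leq g(\alpha+\beta-1)$ therefore holds at the four corners of $[0,1]^2$, and hence at $(\alpha_{k-1},\beta_{k-1})$. The first claim follows by induction. If (\ref{red}) were nonnegative, half of its trace would be at least $\gamma_k$, which is false.
\end{proof}

\begin{lemma}\label{res-one}
If $2\leq k\leq m$ and $s=1/(m+1)$, then the matrix (\ref{red}) is invertible.
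\end{lemma}

\begin{proof}
Put $n=m+1$, $\xi=2n\alpha_k-(n-k)$ and $\eta=2n\beta_k-(n+k)$. Suppose that $\xi\eta=n^2\gamma_k^2$. Then $\xi<0$ by Lemma \ref{abg}. Since $\alpha_k\geq1-\frac{k(k+1)}{4n}$, this implies
\begin{equation}\label{nk}
n+k<k(k+1)/2 .
\end{equation}
It also implies $k\geq10$. Indeed, let $k\leq9$ and $x=k/n$. By Jensen's inequality,
\[
-\log\alpha_k\leq\sum_{i=1}^k\frac i{2m+i}\leq\frac{5k}{2m+5}\leq\frac{5x}2 .
\]
Then $1+\xi/n\geq2e^{-5x/2}+x\geq\frac25(1+\log5)>1$, contrary to $\xi<0$.

For $k\geq10$ we have $2^k>k^3-k$. Hence $2^{\ord k!}>k(k-1)>2n>n+k$. Let $f=\lfloor k/2\rfloor$ and $h=\lceil k/2\rceil$. From the product formula,
\[
\ord\alpha_k=-h-\ord\frac{(m+k)!}{(m+f)!}\leq-h-\ord h!\le-\ord k!,
\]
while $\ord\beta_k\geq\ord k!$ by (\ref{Jord}). It follows that $\ord\xi=\ord(2n\alpha_k)<0$ and $\ord\eta=\ord(n+k)$. The equation $\xi\eta=n^2\gamma_k^2$ now gives
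\[
1+\ord(n+k)=h+\ord\frac{m!}{(m-k)!}-\ord\frac{(m+f)!}{(m+1)!}\geq k-\ord\binom{m+f}{f-1},
\]
where we used $\ord k!-\ord(f-1)!\geq f$. By (\ref{ord}), there is $i\in[2,f]$ with
\[
\ord(m+i)+\ord(n+k)\geq k-1 .
\]
The difference $(n+k)-(m+i)$ lies in $[1,k-1]$. So the smaller of the two corresponding powers of $2$ is at most $k-1$, and the larger is at most $n+k$. With (\ref{nk}) we obtain $2^k<k^3-k$, a contradiction.
\end{proof}

\begin{proposition}\label{generic}
The non-resonance claims in Theorem \ref{main}(iv) and all claims in Theorem \ref{small}(iii) hold.
\end{proposition}

\begin{proof}
Let $\delta$ be small. By (\ref{high}) and (\ref{sk}), $H_j(\Omega_1)>0$ for $j\geq2m+2$. The same is true for $m<j<2m+2$, because $2\alpha_j-1+j/(m+1)>0$. For $2\leq j\leq m$, Lemmas \ref{abg} and \ref{res-one} show that $H_j(\Omega_1)$ is invertible. It has one negative eigenvalue if the determinant of (\ref{red}) is negative, and two otherwise. Together with Proposition \ref{one}, this proves Theorem \ref{small}(iii).

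Now fix $k\in\mathcal K$ and $\ell\geq2$. The operator $H_{\ell k}(\Omega_k(\omega))$ is Fredholm of index zero and analytic in $\omega\in(2m+2,\infty)$. It is invertible for small $\delta$, by the previous paragraph if $k=1$ and by Lemma \ref{res-high} otherwise. By the analytic Fredholm theorem, it is invertible outside a discrete set, and its inverse is meromorphic. On a compact set of $\omega$, the value $\Omega_k$ stays away from $2$, so by (\ref{high}) only finitely many $\ell$ need to be considered. Thus the resonant values of $\omega$ form a discrete set.

Finally, fix $\omega$. For large $k$, (\ref{asym}) gives $\Omega_k<2-\delta/(2k)$. Then $H_{\ell k}(\Omega_k)>0$ for all $\ell\geq2$ by (\ref{high}).
\end{proof}

\subsection{Bifurcation points away from $\Omega=2$}

Let $\Omega\in[0,\Omega_*]$ and let $\delta$ be small. By (\ref{high}), only finitely many blocks matter. At $\delta=0$, the first diagonal entry of $H_k(\Omega)$ is positive. The second has the simple eigenvalues $2(p+q-m)+k\Omega$, with eigenfunctions $e_{p,q}$, where $p-q=m-k$. They are positive if $p+q>m$. Otherwise we write $t=m-p$ and $d=t-q\geq0$, so that $k=t+q$. By (\ref{exp}), the perturbed eigenvalue is
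\begin{equation}\label{eig}
k\Omega-2d+\delta\big(2J(t,q)-1\big)+\mathcal O(\delta^2).
\end{equation}
Where it is close to zero, its derivative in $\Omega$ is $k+o(1)$.

There are $m(m+1)/2$ pairs $(t,q)$ with $d\geq1$, and for all of them (\ref{eig}) is negative at $\Omega=0$. Those with $q=0$ stay negative on $[0,\Omega_*]$. The other $m(m-1)/2$ cross zero once, near $\Omega=2-4q/k\leq2-4/(m+1)$.

For $d=0$ and $1\leq q\leq m$, the sign at $\Omega=0$ is that of $2c_qc_{m-q}/c_m-1$. This is positive for $q=1,m-1,m$. For $2\leq q\leq m-2$, log-convexity gives
\[
\frac{2c_qc_{m-q}}{c_m}\leq\frac{2c_2c_{m-2}}{c_m}=\frac{3m(m-1)}{(2m-1)(2m-3)} .
\]
For $m=4$ only $q=2$ occurs, and the value is $36/35$. For $m\geq5$ the right side is less than $1$. So exactly $S(m)$ of these eigenvalues are negative at $\Omega=0$, none is zero, and each negative one crosses zero at some $\Omega=\mathcal O(\delta)$. This proves Theorem \ref{small}(i) and the count in Theorem \ref{small}(ii).

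At the crossing that belongs to $(t,q)$, the block $H_{\ell k}$ has a small eigenvalue only if $\ell t\leq m$. This eigenvalue belongs to the pair $(\ell t,\ell q)$, and by (\ref{eig}) it equals
\[
\delta\big[\ell\big(1-2J(t,q)\big)-\big(1-2J(\ell t,\ell q)\big)\big]+\mathcal O(\delta^2).
\]
The pair $(1,1)$ gives no crossing. So the next proposition shows that all crossings are non-resonant. The decimals in its proof are rounded values of the explicit expressions shown.

\begin{proposition}\label{res-low}
Let $1\leq q\leq t$, $(t,q)\neq(1,1)$, $\ell\geq2$ and $\ell t\leq m$. Put $J=J(t,q)$ and $J'=J(\ell t,\ell q)$. Then the following equation does not hold:
\begin{equation}\label{res}
J'=\ell J-\frac{\ell-1}2 .
\end{equation}
\end{proposition}

\begin{proof}
Assume (\ref{res}). By (\ref{Jord}),
\begin{equation}\label{ordJ}
\ord J\geq\ord d!,\qquad\ord J'\geq\ord(\ell d)! .
\end{equation}
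Hence $2^{1+\ord d!}$ divides $\ell-1$. So $\ell$ is odd, $d\leq1$ if $\ell\in\{3,7\}$, and $d\leq3$ if $\ell<17$. Since $2^{1+\ord d!}\geq3d$ for $d\geq4$, we also have $d\leq\frac38(\ell-1)$ if $\ell\geq9$. We write $D_h=(2m-1)(2m-3)\cdots(2m-2h+1)$, which is odd.

\smallskip
\emph{Step 1: $q\geq2$, all but four cases.} Put $p=m-t\geq(\ell-1)t$ and $y=c_p/c_m\leq\sqrt{\ell/(\ell-1)}$. Since $J'>0$ and $t\geq d+2$, the bound (\ref{Jbound}) gives
\[
\frac{\ell-1}{2\ell}<J\leq\sqrt{\frac\ell{\ell-1}}\Big[1-(1-c_q)\Big(1-\frac d{4q(\ell-1)}\Big)\Big].
\]
The right side decreases in $q$. It is less than $0.43$ if $\ell\geq9$, less than $0.42$ if $\ell=7$, less than $0.398$ if $\ell=5$ and $q\geq3$, and less than $0.325$ if $\ell=3$ and $q\geq5$. In each case this is a contradiction. There remain $\ell=3$ with $q\leq4$, and $\ell=5$ with $q=2$.

By (\ref{Jbound}) and log-convexity, $J\leq\xi y$ and $J'\geq\eta y^\ell$, where we may take
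\[
(\xi,\eta)=\begin{cases}(0.33,\,0.129)&\text{if }\ell=3,\ q\in\{3,4\},\\(0.375,\,0.225)&\text{if }\ell=3,\ q=2,\ d=0,\\(0.375,\,0.176)&\text{if }\ell=5,\ q=2,\ d=0.\end{cases}
\]
The function $\ell\xi y-\eta y^\ell$ increases up to $y=\sqrt{\ell/(\ell-1)}$, where it is less than $0.98$, $0.97$ and $1.8$, respectively. So $\ell J-J'<(\ell-1)/2$, contrary to (\ref{res}).

\smallskip
\emph{Step 2: $q=2$ and $(\ell,d)=(3,1),(5,1),(5,2),(5,3)$.} Formula (\ref{alt}) gives
\[
J(3,2)=\frac{3m^2-m+6}{2D_2},\quad J(4,2)=\frac{3(m-3)(m^2+m+10)}{D_3},\quad J(5,2)=\frac{3(m-4)(m^2+3m+30)}{D_3}.
\]

For $(3,1)$, we have $m\geq9$ and $J'=(m+1)(m+12)/(2D_2)$. By (\ref{ordJ}), $4$ divides the numerator, so $m\geq11$. The first three terms of (\ref{pos}) give
\[
J'\geq0.214\,\frac{c_{m-9}}{c_m}\geq0.214\Big(1+\sum_{i=m-8}^m\frac1{2i-1}\Big)\geq0.214\,\frac{2m}{2m-9}.
\]
This is impossible, because
\[
0.85\,mD_2-(m+1)(m+12)(2m-9)=1.4\,m(m-6.5)(m-10.5)+108>0 .
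\]

For $(5,1)$, we have $m\geq15$ and $2D_2J'=m(27-m)+18$. This must be a positive multiple of $16$, so $m\in\{21,22\}$. Then $J'<0.05$, whereas (\ref{Jbound}) gives $J'\geq2^{-25}\binom{25}{10}>0.09$.

For $(5,2)$, the number $f(m):=D_3J'=-m^3+42m^2+13m-420$ must be a positive multiple of $2^8$, so $20\leq m\leq42$. For odd $m$, $f(m)\equiv2\pmod4$. For even $m$, $f(m)-f(4)$ is an odd multiple of $m-4$, and $f(4)=240$. So $m\equiv4\pmod{16}$. But $f(20)=8640$ and $f(36)=7824$ are not multiples of $2^8$.

For $(5,3)$, the number $f(m):=D_3J'=-m^3+57m^2+178m-1770$ must be a positive multiple of $2^{11}$, so $25\leq m\leq59$. For even $m$, $f(m)\equiv2\pmod4$. For odd $m$, $f(m)-f(1)$ is an odd multiple of $m-1$, and $f(1)=-3\cdot2^9$. So $m\equiv1\pmod{2^9}$, which is impossible.

\smallskip
\emph{Step 3: $q=1$ and $\ell\geq9$.} Now $t=d+1\geq2$, and (\ref{alt}) gives
\begin{equation}\label{q1}
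J=\tfrac12\beta_t(1+u),\qquad u=\frac{t^2}{2m-t}.
\end{equation}
Suppose first that $m\geq\ell t^2$. Then $u<1$ and $\beta_t\geq1-\sum_{i<t}\frac i{2m-i}>1-u/2$. So $J>1/2$, and $J'>1/2$ by (\ref{res}). On the other hand, let $p'=m-\ell t$ and $z=\sqrt{t/d}\in(1,\sqrt2]$. Then $p'\geq\ell td$, $m/p'\leq z^2$, and $\frac{\ell d+1}{4p'-2}\leq\frac2{7t}$. So (\ref{Jbound}) gives the contradiction
\[
J'\leq z\Big[c_9+\frac{2(1-c_9)}{7z^2}\Big]<0.19z+\frac{0.24}z<\frac12 .
\]

Suppose next that $m<\ell t^2$, and let $h=\lceil t/2\rceil$. In (\ref{q1}), the even factors of the denominator $\prod_{i=0}^t(2m-i)$ cancel against the numerator of $\beta_t$, and $2m-t+t^2$ is even. So $D_hJ$ is an integer, and $D_hJ'$ is a positive integer by (\ref{res}). Also $J'\leq(1+\ell u)/2\leq(t+1)/2$. Hence (\ref{ordJ}) gives
\[
2^{\ord(\ell d)!}<\frac{t+1}2\,(2\ell t^2)^h .
\]
For $d=1,2,3$, the right side is $12\ell$, $648\ell^2$, $2560\ell^2$. If $\ell=9$, the left side is $2^7$, $2^{16}$, $2^{23}$, which is larger. If $\ell\geq11$, already $2^{\ell d}/(\ell d+1)$ is larger. For $d\geq4$ we have $\ell\geq17$, $t\leq\ell/2$ and $h\leq d-1$. Then the right side is less than $\ell^{3d}$, and the left side is at least $(2^\ell/(\ell+1))^d\geq\ell^{3d}$.

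\smallskip
\emph{Step 4: $q=1$ and $\ell\leq7$.} If $d\in\{2,3\}$, then $\ell=5$. By (\ref{q1}), $D_2J$ equals $2(m-2)(m+3)$ or $2(m-3)(m+6)$, which is a multiple of $4$. So $\ord(5J-2)=1$, contrary to (\ref{ordJ}).

If $d=1$, then $J=(m+1)/(2m-1)$, and (\ref{res}) becomes
\begin{equation}\label{last}
J'=\frac{m+(3\ell-1)/2}{2m-1}>\frac12 .
\end{equation}
By (\ref{ordJ}), $m\in\{6,8,10,\dots\}$ if $\ell=3$, $m\in\{17,25,\dots\}$ if $\ell=5$, and $m\in\{22,38,\dots\}$ if $\ell=7$. For $m>2\ell$, (\ref{Jbound}) gives
\[
J'\leq\sqrt{\frac m{m-2\ell}}\Big[c_\ell+\frac{(1-c_\ell)(\ell+1)}{4(m-2\ell)-2}\Big].
\]
This bound decreases in $m$, and it is less than $1/2$ at $(\ell,m)=(3,16),(5,25),(7,38)$. At $(3,12)$ and $(3,14)$ it is less than $0.62$, while (\ref{last}) gives at least $2/3$. At $(5,17)$ and $(7,22)$ it is less than $0.7$, while (\ref{last}) gives more than $0.72$. Finally, for $\ell=3$ and $m=6,8,10$, formula (\ref{alt}) gives $J'=\frac8{11},\frac{472}{715},\frac{2320}{4199}$, while (\ref{last}) gives $\frac{10}{11},\frac45,\frac{14}{19}$.
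\end{proof}

\section{Secondary branches}

Fix $\omega$ and write (\ref{GP}) as
\[
G(U,\Omega):=(L+i\Omega\partial_\theta)U-(\omega-m\Omega)U+|U|^2U=0 .
\]
The map $G$ is analytic from $X_k\times\mathbb R$ to the closure of $X_k$ in $L^2$, and $G(U_0,\Omega)=0$. The operator $L+i\Omega\partial_\theta$ has the eigenvalues $2(p+q+1)-\Omega(p-q)$. So for $\Omega\in[0,2)$ it is an isomorphism from $X$ to $L^2$, and it is bounded below by $(1-\Omega/2)L$. The embedding of $X$ in $L^2\cap L^6$ is compact. Hence $(L+i\Omega\partial_\theta)^{-1}G$ is a compact perturbation of the identity. On $X_k$ we have
\begin{equation}\label{DG}
D_UG(U_0,\Omega)=(A_m+2\psi^2)\oplus H_k(\Omega)\oplus H_{2k}(\Omega)\oplus\cdots .
\end{equation}

\subsection{Local bifurcation}

\begin{proposition}\label{local}
Suppose that an eigenvalue of $H_k$ crosses zero transversally at a non-resonant point $\Omega_0\in(0,2)$, with real eigenvector $(V,W)$. Then the solutions in $X_k$ near $(U_0,\Omega_0)$ consist of the primary branch and one analytic curve $(U_b,\Omega(b))$, where $\Omega(b)$ is even and
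\[
U_b=U_0+b\big(We^{i(m-k)\theta}-Ve^{i(m+k)\theta}\big)+\sum_{n\geq2}b^nU^{(n)} .
\]
The coefficient $U^{(n)}$ contains only the modes $e^{i(m+\ell k)\theta}$ with $|\ell|\leq n$.
\end{proposition}

\begin{proof}
The operator (\ref{DG}) is Fredholm of index zero, its kernel is one-dimensional, and the transversality condition holds. So the Crandall--Rabinowitz theorem \cite[Theorem I.5.1]{Ki} applies, and the curve is analytic because $G$ is. We take for $b$ the component of $U-U_0$ along the kernel. The symmetry $U\mapsto e^{-im\pi/k}U(r,\theta+\pi/k)$ preserves $X_k$ and $U_0$ and reverses $b$. Hence $\Omega(b)$ is even.

The equation at order $b^n$ expresses $D_UG\,U^{(n)}$ through linear and cubic terms in the previous coefficients. By induction, these terms contain only modes with $|\ell|\leq n$. The blocks $H_{\ell k}$ with $\ell>n$ are invertible, which proves the last claim.
\end{proof}

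\subsection{Global bifurcation}

\begin{proposition}\label{global}
Suppose that a simple eigenvalue of $H_k$ changes sign at $\Omega_0\in(0,2)$. Then the alternative of Theorem \ref{main}(iii) holds at $\Omega_0$, whether or not $\Omega_0$ is resonant.
\end{proposition}

\begin{proof}
The operator $RH_j(0)$ has compact resolvent, since it is a bounded perturbation of a self-adjoint operator with this property. So $H_j(\Omega)$ is singular only for a discrete set of $\Omega$. By (\ref{high}), all but finitely many blocks are positive near $\Omega_0$. Let $j$ be the largest multiple of $k$ for which the Morse index of $H_j$ changes parity at $\Omega_0$. By (\ref{DG}), the Leray--Schauder index of $U_0$ in $X_j\subset X_k$ changes sign at $\Omega_0$. Rabinowitz's theorem \cite[Theorem II.3.3]{Ki} then shows that the bifurcating component returns to the primary branch, approaches an endpoint of $(0,2)$, or is unbounded in $X$.

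It remains to bound the solutions with $0\leq\Omega\leq2-2\varepsilon$. Testing (\ref{GP}) with $U$ gives $\varepsilon\langle LU,U\rangle+\|U\|_{L^4}^4\leq\omega\|U\|_{L^2}^2$. Pointwise,
\[
\omega|U|^2\leq\tfrac\varepsilon2r^2|U|^2+|U|^4+\tfrac14\big(\omega-\tfrac\varepsilon2r^2\big)_+^2 .
\]
So $\langle LU,U\rangle$ is bounded. Then $U$ is bounded in $L^2\cap L^6$, and by the equation it is bounded in $X$.
\end{proof}

\begin{remark}
Propositions \ref{local} and \ref{global}, together with Sections 3 and 4, complete the proofs of items (iii) and (iv) of Theorem \ref{main} and of Theorem \ref{small}.
\end{remark}

\section{Vortices along the secondary branches}

Let $k\in\mathcal K$, let $\Omega_k$ be non-resonant, and let $U_b$ be the curve of Proposition \ref{local}, with $V,W>0$.

\subsection{Displaced vortices, pairs, and small polygons}

\begin{proposition}\label{near}
Let $z=re^{i\theta}$. As $b\to0$, the functions $b^{-m}U_b(bz)$ converge in $C^1_{\rm loc}$ to
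\[
a_0z^m+a_1z^{m-1}+\dots+a_m\quad\text{if }k=1,\qquad a_0z^m+a_1\bar z^{m-1}\quad\text{if }k=2m-1,
\]
where the coefficients are real and $a_0,a_1>0$. If $m=2$ and $k=1$, the two roots are distinct for $\omega$ outside a discrete set.
\end{proposition}

\begin{proof}
By elliptic regularity, $U_b(z)$ is smooth in $(b,z)$. By Proposition \ref{local}, its Taylor series contains $b^nz^i\bar z^j$ only if $i-j=m+\ell k$ with $|\ell|\leq n$. In both cases this forces $n+i+j\geq m$, with equality only for the listed monomials. This proves the convergence. The coefficients $a_0$ and $a_1$ are the values of $\psi/r^m$ and $W/r^{m-1}$ at $r=0$. Near the origin, $W/r^{m-1}$ is a nonnegative radial supersolution of $-\Delta+C$ in $\mathbb R^{2m}$. So $a_1>0$ by the strong maximum principle.

Let $m=2$ and $k=1$, and normalize $(V,W)$ by $a_1=a_0$. Let $U^{(1)}$ be the coefficient of $b$ in $U_b$. The modes $1$ and $e^{4i\theta}$ of $U^{(2)}$ are obtained by applying $H_2(\Omega_1)^{-1}$ to those of $-\overline{U_0}(U^{(1)})^2-2U_0|U^{(1)}|^2$. Hence $a_2/a_0=U^{(2)}(0)/a_0$ is meromorphic in $\omega$.

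As $\delta\to0$, (\ref{exp}) and (\ref{red}) give $\delta/a_0^2\to3/8$ and $U^{(1)}/a_0\to(z-z^3/3)e^{-r^2/2}$. The matrix (\ref{red}) with $k=2$ and $s=1/3$ is invertible. So the two modes of $U^{(2)}/a_0$ converge in $X$ to a function $(f_0+f_4z^4)e^{-r^2/2}$. Projecting the equation on $e_0$ and $e_4$, we find
\[
f_0=6f_4,\qquad6f_0+66f_4=5 .
\]
Thus $a_2/a_0\to5/17\neq1/4$, and the discriminant vanishes only on a discrete set.
\end{proof}

For $k=1$, stability of the degree shows that $U_b$ has zeros of total charge $m$ near the points $bz_j$, where $z_j$ are the roots of the polynomial. A simple root gives one vortex of charge one. The sum of the roots is $-a_1/a_0\neq0$, so the cluster is displaced from the origin.

For $k=2m-1\geq3$, the limit vanishes at the origin and at the $k$ points with $r=a_1/a_0$ and $e^{ik\theta}=-1$. At these $k$ points the Jacobian is $(2m-1)a_0^2r^{2m-2}>0$. So they give vortices of $U_b$ of charge one, and by symmetry these form a regular polygon. The remaining degree near the origin is $1-m$. The origin is the only zero there: every mode of $U_b$ has $|m+\ell k|\geq m-1$, the convergence also holds in $C^m_{\rm loc}$, and so the term $a_1\bar z^{m-1}$ dominates for small $|z|$.

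\begin{remark}
Since $5/17>1/4$, the two roots for $m=2$ are complex conjugate when $\delta$ is small. The two vortices are then mirror images of each other, at equal distance from the origin. They do not lie on the symmetry axis, as is assumed in Section 5.2 of the arXiv version of \cite{GP}.
\end{remark}

\subsection{Polygons that enter from infinity}

Put $\lambda=k\Omega(b)/2$ and $g_\ell(r)=r^{\omega/2-1+\lambda\ell}e^{-r^2/2}$.

\begin{proposition}\label{far}
There is an entire function $F$ of order at most $4/(k\Omega_k)$, with $F(0)>0$ and $F'(0)<0$, such that
\[
\frac{e^{-im\theta}U_b(r,\theta)}{g_0(r)}-F(\zeta)\to0\quad\text{as }b\to0,\qquad\zeta=br^\lambda e^{ik\theta},
\]
uniformly for $\zeta$ in compact subsets of $\mathbb C\setminus\{0\}$.
\end{proposition}

\begin{proof}
The Fourier coefficients of $U_b$ solve $L_\ell u_\ell=f_\ell$, where, with $j=m+\ell k$,
\[
L_\ell=-\Delta_j+r^2-\omega-2\lambda\ell,\qquad f_\ell=-\sum_{\ell_1-\ell_2+\ell_3=\ell}u_{\ell_1}u_{\ell_2}u_{\ell_3}.
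\]
We write $y_\ell\preceq z_\ell$ if $|y_\ell|\leq C^{1+|\ell|}|b|^{|\ell|}z_\ell$ for all $\ell$, all $r\geq1$ and all small $b$, with one constant $C$. If $u_\ell\preceq e^{-\gamma r^2}$, then $f_\ell\preceq e^{-3\gamma r^2}$.

\smallskip
\emph{Step 1: Gaussian decay.} Proposition \ref{local}, Cauchy's estimates and the radial Sobolev inequality give $u_\ell\preceq r^{-1/2}$. So $Z=\sum(2C|b|)^{-|\ell|}|u_\ell|$ is at most $3Cr^{-1/2}$. Since $j^2r^{-2}-\Omega j\geq-\Omega^2r^2/4$, Kato's inequality gives
\[
-\Delta Z+\big[(1-\Omega^2/4)r^2-\omega\big]Z\leq Z^3\quad\text{for }r>1 .
\]
By the maximum principle, $Z\leq C'e^{-\gamma r^2}$ for some $\gamma>0$. Hence $u_\ell\preceq e^{-\gamma r^2}$.

Let $\rho_\ell=\rho\sqrt{1+|\ell|}$, where $\rho$ is a large constant. For $r\geq\rho_\ell$, the potential of $L_\ell$ is at least $r^2/2$. So the maximum principle holds there, and $L_\ell e^{-\gamma'r^2}\geq e^{-\gamma'r^2}$ for $\gamma'=\min\{3\gamma,1/4\}$. The factor $e^{\rho_\ell^2}$ has the form $C^{1+|\ell|}$, so comparison gives $u_\ell\preceq e^{-\gamma'r^2}$. After finitely many such steps, $f_\ell\preceq e^{-3r^2/4}$.

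\smallskip
\emph{Step 2: a bound for each mode.} Let $\ell_+=\max\{\ell,0\}$, $\sigma=\omega/2-1+\lambda\ell_+$ and $\tau=\rho_\ell^2/r^2$. For $r\geq\rho_\ell$, a direct computation gives
\[
L_\ell\big[(2-\tau)g_{\ell_+}\big]\geq\frac{g_{\ell_+}}{r^2}\big[4\rho_\ell^2-(2-\tau)(\sigma^2-j^2)-4\tau(\sigma-1)\big].
\]
Since $\lambda<k$, both $\sigma$ and $\sigma^2-j^2$ are at most $C(1+|\ell|)$. So the right side is at least $g_{\ell_+}/r^2$ if $\rho$ is large. We compare $\pm u_\ell$ with a multiple of $\rho_\ell^{-\lambda\ell_+}(2-\tau)g_{\ell_+}$ on $r\geq\rho_\ell$, and we use $u_\ell\preceq1$ on $[1,\rho_\ell]$. This gives
\begin{equation}\label{modes}
u_\ell\preceq g_0(r)\max\{1,r/\rho_\ell\}^{\lambda\ell_+}.
\end{equation}

\smallskip
\emph{Step 3: the limit.} Fix $\ell\geq0$ and put $y=u_\ell/(b^\ell g_\ell)$. By (\ref{modes}), $y$ is bounded uniformly in $b$, and the equation gives $(rg_\ell^2y')'=\mathcal O(g_\ell^2/r)$. The limit of $rg_\ell^2y'$ at infinity is zero, since $y$ is bounded. Hence $y'=\mathcal O(r^{-3})$ uniformly in $b$. For fixed $r$, the value $y$ converges as $b\to0$, by Proposition \ref{local}. So $y$ has a limit $F_\ell$ as $(r,b)\to(\infty,0)$.

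By (\ref{modes}), $|F_\ell|\leq C^{1+\ell}(1+\ell)^{-\ell k\Omega_k/4}$. So $F=\sum_{\ell\geq0}F_\ell\zeta^\ell$ is entire, of order at most $4/(k\Omega_k)$. The same bound justifies passing to the limit term by term in $\sum u_\ell e^{i\ell k\theta}/g_0$, where the terms with $\ell<0$ tend to zero.

Finally, $F_0=\lim\psi/g_0$ and $F_1=-\lim V/g_1$ as $r\to\infty$, with $b=0$. The functions $\psi$ and $V$ are positive supersolutions of $L_\ell+2\psi^2$ for $\ell=0$ and $\ell=1$, respectively. If $K$ is large, $(1+K/r^2)g_\ell$ is a subsolution for large $r$. The maximum principle gives $F_0>0$ and $F_1<0$.
\end{proof}

If $k\Omega_k>4$, then $F$ is a nonconstant entire function of order less than one. By Hadamard's theorem it has a zero $\zeta_0\neq0$, of some multiplicity $n\geq1$. The map $re^{i\theta}\mapsto\zeta$ is an orientation-preserving $k$-fold covering of $\mathbb C\setminus\{0\}$. So $U_b$ has zeros of total charge $n$ near each of the $k$ preimages of $\zeta_0$, at a distance that is small compared with their radius. These preimages form a regular polygon. Since $\lambda=k\Omega_k/2+\mathcal O(b^2)$, its radius is $|\zeta_0/b|^{2/(k\Omega_k)}(1+o(1))$. By (\ref{asym}), the condition $k\Omega_k>4$ holds for $k\geq\max\{2m,2+\delta/2\}$.

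\begin{remark}
Sections 6.1 and 6.2 prove item (v), which completes the proof of Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} R. Askey and G. Gasper, \emph{Convolution structures for Laguerre polynomials}, J. Analyse Math. \textbf{31} (1977), 48--68.

\bibitem{CG} A. Contreras and C. Garc\'{\i}a-Azpeitia, \emph{Global bifurcation of vortex and dipole solutions in Bose--Einstein condensates}, C. R. Math. \textbf{354} (2016), 265--269.

\bibitem{DLMWY} M. del Pino, Y. Liu, M. Musso, J. Wei, and W. Yang, \emph{Nondegeneracy and Morse index of Ginzburg--Landau vortices}, arXiv:2608.04976 (2026).

\bibitem{GP} C. Garc\'{\i}a-Azpeitia and D.E. Pelinovsky, \emph{Bifurcations of multi-vortex configurations in rotating Bose--Einstein condensates}, Milan J. Math. \textbf{85} (2017), 331--367; arXiv:1701.01494.

\bibitem{GR} J.J. Garc\'{\i}a-Ripoll and V.M. P\'erez-Garc\'{\i}a, \emph{Stability of vortices in inhomogeneous Bose condensates subject to rotation: a three-dimensional analysis}, Phys. Rev. A \textbf{60} (1999), 4864--4874.

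\bibitem{GGT} P. G\'erard, P. Germain, and L. Thomann, \emph{On the cubic lowest Landau level equation}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 1073--1128.

\bibitem{GHT} P. Germain, Z. Hani, and L. Thomann, \emph{On the continuous resonant equation for NLS. I. Deterministic analysis}, J. Math. Pures Appl. \textbf{105} (2016), 131--163.

\bibitem{GS} S. Gustafson and I.M. Sigal, \emph{The stability of magnetic vortices}, Comm. Math. Phys. \textbf{212} (2000), 257--275.

\bibitem{IM} R. Ignat and V. Millot, \emph{The critical velocity for vortex existence in a two-dimensional rotating Bose--Einstein condensate}, J. Funct. Anal. \textbf{233} (2006), 260--306.

\bibitem{KKC} T. Kapitula, P.G. Kevrekidis, and R. Carretero-Gonz\'alez, \emph{Rotating matter waves in Bose--Einstein condensates}, Physica D \textbf{233} (2007), 112--137.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.

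\bibitem{KeP} P.G. Kevrekidis and D.E. Pelinovsky, \emph{On the characterization of vortex configurations in the steady rotating Bose--Einstein condensates}, arXiv:1708.03683 (2017).

\bibitem{Ki} H. Kielh\"ofer, \emph{Bifurcation Theory}, 2nd ed., Springer, New York, 2012.

\bibitem{Ko} W. Kohn, \emph{Cyclotron resonance and de Haas--van Alphen oscillations of an interacting electron gas}, Phys. Rev. \textbf{123} (1961), 1242--1244.

\bibitem{KP} R. Koll\'ar and R.L. Pego, \emph{Spectral stability of vortices in two-dimensional Bose--Einstein condensates via the Evans function and Krein signature}, Appl. Math. Res. Express \textbf{2012}, 1--46; arXiv:1103.0157.

\bibitem{Mi} P. Mironescu, \emph{On the stability of radial solutions of the Ginzburg--Landau equation}, J. Funct. Anal. \textbf{130} (1995), 334--344.

\bibitem{OS} Yu.N. Ovchinnikov and I.M. Sigal, \emph{Ginzburg--Landau equation I. Static vortices}, CRM Proc. Lecture Notes \textbf{12} (1997), 199--220.

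\bibitem{PK} D.E. Pelinovsky and P.G. Kevrekidis, \emph{Bifurcations of asymmetric vortices in symmetric harmonic traps}, Appl. Math. Res. Express \textbf{2013}, 127--164.

\bibitem{Se} R. Seiringer, \emph{Gross--Pitaevskii theory of the rotating Bose gas}, Comm. Math. Phys. \textbf{229} (2002), 491--509.

\bibitem{ZS} F. Zambelli and S. Stringari, \emph{Quantized vortices and collective oscillations of a trapped Bose--Einstein condensate}, Phys. Rev. Lett. \textbf{81} (1998), 1754--1757.

\end{thebibliography}

\end{document}
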